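\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{lemm}{Lemma}[subsection]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{thcontr}[lemm]{Contraction theorem}
\newtheorem{threal}[lemm]{Realization theorem}
\newtheorem{main}{Main theorem}
\newtheorem*{prep}{Preparation theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\widetilde{\mathcal F}}
\newcommand{\w}{\omega}
\newcommand{\SL}{$\widehat{\mathrm{SL}}$}

\title[Versal deformations of formal foliations]{Versal deformations of formal plane foliations:\\ a short proof of a theorem of Mattei and Salem}
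\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mattei and Salem proved that a good formal 1-form in two variables has a versal \SL-equisingular deformation exactly when it is of finite formal type, and that versality can be tested to first order. We give a short, self-contained proof, which uses neither normal forms, nor pruning of graphs, nor a reduction to convergent gluings. Their combinatorial criterion of finiteness and their dimension formulas are obtained as corollaries.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The normal forms of Poincar\'e and Dulac classify the formal 1-forms
\[
\w=a(x,y)\,dx+b(x,y)\,dy,\qquad a,b\in\C[[x,y]],
\]
that are \emph{reduced}: the dual vector field has eigenvalues $\lambda_1\ne0$ and $\lambda_2$ with $\lambda_2/\lambda_1\notin\mathbb Q_{>0}$. Any isolated singularity becomes reduced after finitely many blow-ups \cite{Sei,MM}. This provides invariants, namely the types of the reduced singularities and the holonomy of the exceptional curves, but these do not determine $\w$, since the pieces can be assembled in different ways. Mattei \cite{Mat} studied the moduli that come from regluing along the leaves. Mattei and Salem \cite{MS0,MS} included the transverse regluings and determined when a single family contains all the deformations with fixed invariants. Our purpose is to give a simpler proof of their theorem. We first recall its terms.

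\medskip
\noindent\emph{Throughout, $\w$ has an isolated, non-reduced singularity and is non-dicritical.}
\medskip

Thus, if $E:M\to\C^2$ is the reduction of $\w$, the divisor $D=E^{-1}(0)$ is invariant by the foliation $\F$ obtained by dividing $\Omega:=E^*\w$ locally by the largest possible monomial in the equations of $D$. (For a reduced form there is nothing to prove.) The foliation $\F$ is \emph{transversely formal}, in short t.f.: its coefficients lie in the completion $\hO$ of $\OO_M$ along $D$.

We fix a \emph{distinguished covering} $\U=(U_v)$ of $D$. It consists of the traces of small polydiscs centred at the singular points of $\F$, and of the components of $D$ with these points removed. Its nerve is a tree. We choose a root $o$ and orient each edge $e$ away from $o$, from $e^-$ to $e^+$. The set $U_e:=U_{e^-}\cap U_{e^+}$ is a punctured disc.

\medskip
$\bullet$ {\bf Equisingular deformations.}
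Let $P=(\C^p,0)$ and $\OO_P=\C\{t\}$. The letter $K$ denotes a small polydisc around $0\in\C^p$, and forms are taken modulo $dt$. A \emph{deformation} of $\w$ over $P$ is a form $\eta=A\,dx+B\,dy$, with $A,B$ in the ideal $(x,y)$ of $\OO(K)[[x,y]]$, such that $\eta_0=\w$. Two deformations are \emph{conjugate} if $\phi^*\eta'=u\eta$, where the unit $u$ and the components of $\phi$ lie in some $\OO(K)[[x,y]]$, $\phi$ fixes $0\times K$, and $\phi|_{t=0}=\mathrm{id}$. The polydisc must be the same for all the coefficients.

The deformation $\eta$ is \emph{equireducible} if there is a composition $E_\eta:\M_\eta\to\C^2\times P$ of blow-ups along sections whose fibre over each small $t$ is the reduction of $\eta_t$, and if at each stage the singular points form disjoint sections with constant Milnor number. It is \emph{\SL-equisingular}, or simply \emph{equisingular}, if moreover there are germs of t.f.\ isomorphisms over $P$
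\[
\psi_v:(\M_\eta,U_v)\longrightarrow(M\times P,\,U_v\times 0),\qquad \psi_v|_{t=0}=\mathrm{id},
\]
carrying its reduced foliation to the constant family $\F$ \cite[\S4.2]{MS}. This expresses that the local types and the holonomy do not vary. An equisingular deformation $\eta$ over $Q$ is \emph{versal} if every equisingular deformation over any $P$ is conjugate to $\lambda^*\eta$ for some holomorphic germ $\lambda:P\to Q$.

\medskip
$\bullet$ {\bf Finite formal type.}
A t.f.\ vector field $X$ is \emph{basic} if it is tangent to $D$ and $L_X\Omega\wedge\Omega=0$, and \emph{tangent} if $\Omega(X)=0$. These fields form sheaves $\B\supset\X$ on $D$. Put $\T=\B/\X$ and
\[
\beta=\dim H^1(\U;\B),\qquad \delta=\dim H^1(\U;\X),\qquad \tau=\dim H^1(\U;\T).
\]
The form $\w$ is of \emph{finite formal type}, in short f.f.t., if $\beta<\infty$. An equisingular deformation has transition maps $g_e=\psi_{e^+}\circ\psi_{e^-}^{-1}$ and a \emph{Kodaira--Spencer map}
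\[
\kappa_\eta:T_0P\longrightarrow H^1(\U;\B),\qquad
\frac{\partial}{\partial t_j}\longmapsto\Big[\frac{\partial g_e}{\partial t_j}\Big|_{t=0}\Big].
\]
A vertex of the nerve given by a singular point is \emph{red} if $\F$ has no non-constant germ of t.f.\ first integral at that point. Any other vertex or edge $*$ is \emph{red} if the holonomy group of $U_*$ is infinite. The remaining vertices and edges are \emph{green}. The form $\w$ is \emph{good} if some vertex is red.

\begin{main}[Mattei--Salem]\label{main1}
Let $\w$ be good. Then:
\begin{enumerate}
\item $\w$ is f.f.t.\ if and only if it has a versal deformation;
\item an equisingular deformation $\eta$ is versal if and only if $\kappa_\eta$ is onto.
\end{enumerate}
\end{main}

Write $T_*=\T(U_*)$. The \emph{weight} of a red vertex $v$ is $\dim T_v$. A subtree of the nerve is \emph{repulsive} if, for each edge $e$ outside it, the restriction $T_v\to T_e$ from the farther endpoint $v$ is bijective. Let $\mathfrak C$ be the nerve with all vertices of weight $0$ identified to one point.

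\begin{main}[Mattei--Salem]\label{main2}
Let $\w$ be good. Then:
\begin{enumerate}
\item $\w$ is f.f.t.\ if and only if the red part of the nerve is connected and repulsive;
\item $\beta\le\delta+\tau$, with equality if $\w$ has no formal integrating factor;
\item $\delta=\sum_c(\nu_c-1)(\nu_c-2)/2$, where $c$ runs over the singular points met during the reduction and $\nu_c$ is the multiplicity of the foliation at $c$;
\item if $\w$ is f.f.t., then $\tau=\operatorname{rank}H_1(\mathfrak C;\mathbb Z)$.
\end{enumerate}
\end{main}

These are the first two principal theorems of \cite{MS}. The third, on genericity, is a separate matter and is not treated here. As in \cite{MS}, versality rests on a finiteness statement with parameters. Let $\B_\eta$ be the sheaf on $D$ of germs of vertical basic fields on $\M_\eta$.

\begin{prep}
If $\w$ is good and f.f.t., the $\OO_P$-module $H^1(\U;\B_\eta)$ is finitely generated for every equisingular deformation $\eta$.
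\end{prep}

$\bullet$ {\bf Comparison with earlier work.}
The proof of Main theorem \ref{main1} in \cite{MS}, which is the only one we know of, has two long parts. We replace both.

The first part realizes cocycles by deformations. In \cite{MS} a formal gluing is first made convergent, by means of theorems of stability and finite determination for trees of blow-ups, and is then contracted. Here we extend $x$, $y$ and $\Omega$ directly to the formally glued space, using only line bundles on $\PP^1\times K$. The same computation takes care of the sheaf $\X$.

The second part is the preparation theorem. In \cite{MS} it comes from repeating with parameters the proof of Main theorem \ref{main2}, which involves the normal forms, a case-by-case description of $\T$, and the pruning of the nerve. Here it follows from two remarks. On a rooted tree the coboundary is triangular, so f.f.t.\ means that each $T_{e^+}$ has finite codimension in $T_e$. The open mapping theorem then supplies the dependence on parameters, whatever the singularities are; in particular saddle-nodes need no separate treatment. The scheme becomes
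\[
\text{\it Triangularity}\ \Longrightarrow\ \text{\it Preparation theorem}\ \Longrightarrow\ \text{\it Main theorem \ref{main1}},
\]
and Main theorem \ref{main2} is no longer an ingredient.

Several ideas are borrowed. The description by cocycles and the deduction of versality from preparation in \S\ref{sec.versal} are those of \cite{MS}, following the classical method of Mather and Martinet. The formula for $\delta$ is due to Mattei \cite{Mat}. The cycles of Lemma \ref{chain} form a computation sequence in the sense of Laufer \cite{Lau}, and contracting a deformed resolution by extending functions goes back to Riemenschneider \cite{Rie} and Wahl \cite{Wah}. The lifting argument of Lemma \ref{param} is an elementary case of a theorem of Grothendieck \cite{Gro}. Solving cohomological equations outward from a root is a tool of Mar\'in, Mattei and Salem \cite{MMS}, who prove a topological analogue of Main theorem \ref{main1} for foliations without saddle-nodes by restricting the cohomology of group-graphs to a suitable subgraph.

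\bigskip
\centerline{\bf Plan of the paper}
\medskip

{\bf Chapter \ref{ch1}.} We compute the cohomology of line bundles on a glued family and deduce that the family is a blow-up of $\C^2\times P$.

{\bf Chapter \ref{ch2}.} We identify deformations with cocycles and derive Main theorem \ref{main1} from the preparation theorem.

{\bf Chapter \ref{ch3}.} We prove the preparation theorem, and then Main theorem \ref{main2}.

\section{Preliminaries on families of blow-ups}\label{ch1}

\subsection{Transversely formal calculus}
Near a smooth point of $D=\{z=0\}$, a t.f.\ function on $M\times K$ is a series $\sum a_j(w,t)z^j$ whose coefficients are holomorphic on one and the same domain. Near a corner $\{wz=0\}$ it is a series in $w,z$ which is of this kind along each of the two branches. Such functions satisfy the identity principle. We use two further elementary facts, which are checked along each branch.

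\begin{enumerate}
\item[(F1)] \emph{A t.f.\ map over $P$ which is the identity at $t=0$, and multiplies the equation of each branch by a unit, is locally invertible. A t.f.\ field tangent to the divisor has a t.f.\ local flow.} Indeed, the term of order $0$ in $z$ is given by the corresponding holomorphic theorem. The higher terms solve linear equations, algebraic or differential, and so exist on the same domain.
\item[(F2)] \emph{If $f\in\C[[w,z]]$ satisfies $bf=a$ or $f^r=a$, where $a$ and $b\neq0$ are t.f., then $f$ is t.f.} Indeed, take a disc on which the first non-zero coefficient of $b$, respectively of $a$, vanishes at most at $w=0$. By recursion the coefficients of $f$ are meromorphic on this disc, with no pole outside $w=0$. They have none at $w=0$ since they lie in $\C[[w]]$. In the equation $bf=a$ one may let $a$ and $f$ depend on $t$.
\end{enumerate}

\begin{lemm}\label{approx}
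Let $\A=\A_0\supset\A_1\supset\cdots$ be sheaves on a complex space, with $\A=\varprojlim\A/\A_j$. Suppose that each $\A_j/\A_{j+1}$ is coherent and has no higher cohomology. Then $H^0(\A_j)\to H^0(\A_j/\A_{j+1})$ is onto, and $\A$ has no higher cohomology.
\end{lemm}

\begin{proof}
A section of $\A_j/\A_{j+1}$ lifts successively to each $\A_j/\A_l$, hence to $\A_j$. By Cartan's Theorem B the same is true over any Stein open set. Therefore, on a Stein covering, a cocycle of positive degree with values in $\A_j$ can be pushed into $\A_{j+1}$ by the coboundary of a cochain with values in $\A_j$. The sum of these cochains converges.
\end{proof}

In particular, invertible $\hO$-modules have no higher cohomology on the Stein curves $U_v$ and $U_e$.

\subsection{Cohomology of glued families}
Write $E$ as a composition $M=M^n\to\dots\to M^0=\C^2$ of blow-ups of single points $c_k\in M^{k-1}$. Let $D_k$ and $Y_k$ be the strict and the total transform in $M$ of the curve created by the $k$-th blow-up. The ideal of $c_k$ pulls back to $\OO_M(-Y_k)$, the support of $Y_1$ is $D$, and
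\[
Y_k\cdot D_k=-1,\qquad Y_k\cdot D_i=0\quad(i>k).
\]

\begin{lemm}\label{chain}
One can pass from the cycle $D_k$ to the cycle $Y_k$ by steps $C\mapsto C+D_i$ with $i>k$ and $C\cdot D_i=1$.
\end{lemm}

\begin{proof}
We use induction on $n\ge k$, the case $n=k$ being trivial. Pull back to $M^n$ the sequence found on $M^{n-1}$. Each addition of a component $D_i$ keeps its intersection number, by the projection formula. If $c_n\in D_i$, it must be followed by an addition of $D_n$. This new step has intersection number $D_i\cdot D_n=1$, because $D_n$ is orthogonal to pulled-back cycles. The initial term $D_k$ is treated in the same way.
\end{proof}

For each edge $e$, let $g_e$ be a germ along $U_e\times0$ of t.f.\ automorphism of $M\times P$ over $P$, equal to the identity at $t=0$. Gluing the germs $(M\times P,U_v\times 0)$ by the $g_e$ gives a t.f.\ space $\M_g$, which we call a \emph{glued family}. It has charts $\psi_v$ with $g_e=\psi_{e^+}\circ\psi_{e^-}^{-1}$. To obtain a representative, shrink the $U_v$ slightly. For $t$ in a small $K$ the $g_e$ are then defined and close to the identity on the overlaps, and the glued divisor $\D=\bigcup\D_i$ is separated and proper over $K$. Since $\PP^1$ is rigid, we may assume $\D_i\simeq\PP^1\times K$. We use the same letter for a cycle on $D$ and for its extension to $\D$.

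A line bundle of degree $d$ on $\D_i$ has cohomology $\OO(K)\otimes H^q(\PP^1,\OO(d))$, which is zero for all $q$ when $d=-1$. So Lemma \ref{chain} has the following consequence.
\begin{enumerate}
\item[$(\star)$] \emph{Let $\LL$ be an invertible sheaf on $\M_g$, of degree $0$ on $D_i$ for all $i>k$. Then $\LL/\LL(-Y_k)$ has a finite filtration whose first quotient is $\LL|_{\D_k}$ and whose other quotients are line bundles of degree $-1$ on components $\D_i$. Hence it has the same cohomology as $\LL|_{\D_k}$.}
\end{enumerate}

\begin{prop}\label{coh}
Let $\LL$ be an invertible sheaf on $\M_g$, of degree $0$ on every $D_i$.
\begin{enumerate}
\item[(a)] $H^0(\hO/\hO(-Y_k))=\OO(K)$ for every $k$.
\item[(b)] $\LL$ has no higher cohomology, and every section of $\LL|_{t=0}$ extends to $\M_g$.
\item[(c)] Let $N=\sum a_kY_k$ with $a_k\ge0$. Then $H^0(\LL(N))=H^0(\LL)$, and the module of germs $H^1(D;\LL(N))=\varinjlim_K H^1(\D;\LL(N))$ is free over $\OO_P$, of rank $\sum a_k(a_k-1)/2$.
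\item[(d)] The functions $x,y$ extend to functions on $\M_g$ vanishing on $\D$. For any such extensions, and $K$ small, $H^0(\hO)=\OO(K)[[x,y]]$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) This is $(\star)$ for the sheaf $\hO$.

(b) Refine the complete filtration $\LL(-mY_1)$, $m\ge0$, by means of $(\star)$. All the quotients have degree $\ge-1$, so Lemma \ref{approx} applies. Given a section over $t=0$, extend its leading term from $\PP^1\times0$ to $\PP^1\times K$, lift it by that lemma, subtract, and repeat. The sum of the lifts converges and is the required extension.

(c) Go from $\LL$ to $\LL(N)$ by adding $a_1$ copies of $Y_1$ one at a time, then the copies of $Y_2$, and so on. After the $b$-th copy of $Y_k$, the sheaf $\LL'$ that is reached has degree $-b$ on $D_k$ and degree $0$ on $D_i$ for $i>k$. By $(\star)$ and the long exact sequence, $H^0$ is unchanged at this step, $H^2$ remains zero, and
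\[
0\to H^1(\LL'(-Y_k))\to H^1(\LL')\to\OO(K)^{b-1}\to0
\]
is exact. Pass to the limit over $K$ and add up the ranks.

(d) Extend $x,y$ by (b), and subtract their restrictions to $\D$, which by (a) are functions of $t$. By (a) again, extensions that vanish on $\D$ are sections of $\hO(-Y_1)$. They induce a basis of the sections of the degree one bundle $\hO(-Y_1)|_{\D_1}$ at $t=0$, hence over a small $K$. By $(\star)$, for every $m$ the monomials of degree $m$ in $x,y$ then form an $\OO(K)$-basis of $H^0\big(\hO(-mY_1)/\hO(-(m+1)Y_1)\big)$. Thus each function has a unique expansion in $x,y$.
\end{proof}

\subsection{The contraction theorem}

\begin{thcontr}\label{contr}
For every glued family $\M_g$ there is a sequence $\M^n\to\dots\to\M^0=\C^2\times P$ of blow-ups along sections $c_k(t)$, with $c_k(0)=c_k$ and $c_1(t)=0$, and a t.f.\ isomorphism $\M_g\to\M^n$ over $P$ equal to the identity at $t=0$. Each $c_k(t)$ lies on the same exceptional components as $c_k$.
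\end{thcontr}

\begin{proof}
We construct $\M^k$ together with a map $f_k:\M_g\to\M^k$ which extends $M\to M^k$, and under which each exceptional component pulls back to the same cycle as at $t=0$. Proposition \ref{coh}(d) gives $f_0=(x,y,t)$.

Suppose $f=f_{k-1}$ is constructed, and let $(w,z,t)$ be coordinates on $\M^{k-1}$ at $c_k$. By Proposition \ref{coh}(a), $f^*w$ and $f^*z$ are congruent modulo $\hO(-Y_k)$ to functions $w(t)$ and $z(t)$. Put $c_k(t)=(w(t),z(t))$. The pull-back by $f$ of the ideal of this section is contained in $\hO(-Y_k)$ and generates it at $t=0$. So it equals $\hO(-Y_k)$ for $K$ small. As it is invertible, $f$ lifts to a map $f_k$ into the blow-up $\M^k$ of the section.

If an exceptional component of $\M^{k-1}$ contains $c_k$, its pull-back contains $\D_k$, so the component contains the whole section $f(\D_k)$. Otherwise it misses the section for $K$ small. Total and strict transforms are therefore related as at $t=0$, and $f_k$ has the required property.

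Finally, $f_n$ is the identity at $t=0$ and pulls each exceptional component back to the corresponding $\D_i$. By (F1) it is a t.f.\ isomorphism.
\end{proof}

\section{Equisingular deformations}\label{ch2}

\subsection{Deformations and cocycles}
We call a family $g=(g_e)$ as above a \emph{cocycle} if each $g_e$ preserves the constant family $\F$, that is, multiplies $\Omega$ by a unit. There is no further condition, since $\U$ has no triple intersections. Two cocycles are \emph{cohomologous} if $g'_e=\varphi_{e^+}\circ g_e\circ\varphi_{e^-}^{-1}$, where the $\varphi_v$ are automorphisms of the same kind along the $U_v$.

An equisingular deformation $\eta$ determines a cocycle $g$ up to this relation, and its reduction is the glued family $\M_g$. Along $U_v$ we have
\begin{equation}\label{unit}
E_\eta^*\eta=(\text{unit})\cdot\psi_v^*\Omega ,
\end{equation}
because each side is a generator of the reduced foliation times a monomial in the equations of the divisor, and the two sides agree at $t=0$.

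\begin{lemm}\label{conj}
Two equisingular deformations $\eta,\eta'$ are conjugate if and only if their cocycles are cohomologous. In that case $\kappa_\eta=\kappa_{\eta'}$.
\end{lemm}

\begin{proof}
To say that the cocycles are cohomologous is to say that there is a t.f.\ isomorphism $\Phi:\M_\eta\to\M_{\eta'}$ over $P$, equal to the identity at $t=0$, which respects the foliations. A conjugacy lifts to such a $\Phi$, since at each stage it matches the non-reduced points, which are the centres. Conversely, given $\Phi$, formula \eqref{unit} gives $\Phi^*E_{\eta'}^*\eta'=u\,E_\eta^*\eta$ with a global unit $u$. By Proposition \ref{coh}(d), $u$ and the components of $\phi=(\Phi^*x,\Phi^*y)$ lie in $\OO(K)[[x,y]]$, and $\phi^*\eta'=u\eta$. For the last assertion, differentiate the cohomology relation at $t=0$.
\end{proof}

\subsection{Realization of cocycles}

\begin{threal}\label{real}
Every cocycle is the cocycle of an equisingular deformation of $\w$.
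\end{threal}

\begin{proof}
On $\M_g$ the forms $\psi_v^*\Omega$ generate an invertible sheaf of 1-forms, which is trivialized by $\Omega$ at $t=0$. By Proposition \ref{coh}(b), $\Omega$ extends to a global section $\theta$, which generates this sheaf for $K$ small. Identify $\M_g$ with the blow-up given by Theorem \ref{contr}. The divisor of $dx\wedge dy$ is then $\sum Y_k$, so
\[
\theta=A\,dx+B\,dy,\qquad A=\frac{\theta\wedge dy}{dx\wedge dy},\quad B=\frac{dx\wedge\theta}{dx\wedge dy}\ \in H^0\big(\hO(\textstyle\sum Y_k)\big).
\]
By Proposition \ref{coh}(c) and (d), $A$ and $B$ belong to $\OO(K)[[x,y]]$. Hence $\theta$ is the pull-back of a form $\eta$ with $\eta_0=\w$, whose transform is trivialized by the charts $\psi_v$.

It remains to check that our blow-ups are an equireduction of $\eta$. The charts show that the final singularities of $\eta_t$ are those of $\w$, and that the order $m_k$ of $\theta_t$ along $\D_k$ does not depend on $t$. Let $\nu_k$ and $\mu(c_k)$ be the multiplicity and the Milnor number of the foliation at $c_k(t)$. For non-dicritical blow-ups we have \cite[Appendice I]{MM}
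\[
m_k=\nu_k+\sum m_i,\qquad \mu(c_k)=\nu_k^2-\nu_k-1+\sum\mu(c'),
\]
where $i$ runs over the components through $c_k$, and $c'$ over the singular points of the newly created curve. So $\nu_k\geq1$ and all the Milnor numbers are independent of $t$.

Lastly, no blow-up is superfluous. Suppose that $c_k(t)$ is reduced for some $t$, and take the largest such $k$. Blowing up a reduced point gives reduced points, so no later centre lies on the curve created from $c_k(t)$. Then $\nu_k=1$, and this curve carries exactly two singular points, with Camacho--Sad indices $\lambda_1/(\lambda_2-\lambda_1)$ and $\lambda_2/(\lambda_1-\lambda_2)$, where $\lambda_1,\lambda_2$ are the eigenvalues at $c_k(t)$. By the charts, $D_k$ carries two singular points with the same indices. So the linear part at $c_k$ has exactly two eigendirections, and eigenvalues proportional to $\lambda_1,\lambda_2$. Thus $c_k$ is reduced, a contradiction.
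\end{proof}

\subsection{Versal deformations}\label{sec.versal}
Let $\B_P\supset\X_P$ be the sheaves on $D$ of germs of vertical fields on $M\times P$ that are basic, respectively tangent, for the constant family $\F$. A cocycle $g$ defines an $\OO_P$-linear map
\[
\partial_g:\prod_v\B_P(U_v)\to\prod_e\B_P(U_e),\qquad(\partial_gX)_e=X_{e^+}-(g_e)_*X_{e^-}.
\]
Its cokernel $H(g)$ is the module $H^1(\U;\B_\eta)$ of the corresponding deformation, read in the charts. A basic field that vanishes at $t=0$ is a sum $\sum t_jX_j$ with $X_j$ basic, as one sees by taking difference quotients in one variable after another. Hence
\begin{equation}\label{fibre}
H(g)/(t)H(g)=H^1(\U;\B).
\end{equation}

\begin{proof}[Proof of Main theorem \ref{main1}, granting the preparation theorem]
Suppose that $\eta$ is equisingular over $Q=(\C^q,0)$, with cocycle $h(s)$, and that $\kappa_\eta$ is onto. Then $\w$ is f.f.t. Let $g(t)$ be the cocycle of another equisingular deformation, over $P$. Consider the cocycle
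\[
G_e(s,t)=h_e(s)\circ g_e(t)\qquad\text{over }R=Q\times P .
\]
For a vector field $V$ on $R$, the fields $\kappa(V)_e=(G_e)_*V-V$ are vertical and basic. They depend $\OO_R$-linearly on $V$, and their value at the origin of $R$ is the derivative of $G_e$ along $V(0)$. By \eqref{fibre}, the preparation theorem and Nakayama's lemma, the $\kappa(\partial/\partial s_j)$ generate $H(G)$. So there is a field
\[
V=\frac{\partial}{\partial t_p}+\sum_j a_j(s,t)\frac{\partial}{\partial s_j}
\]
such that $\kappa(V)=\partial_GX$ for some $X=(X_v)$. This equality reads
\begin{equation}\label{related}
(G_e)_*(V+X_{e^-})=V+X_{e^+}.
\end{equation}
Following the flow of $V$ for the time $-t_p$ defines a retraction $\rho$ of $R$ onto $\{t_p=0\}$. Following the flow of $V+X_v$ for the same time maps the fibre over $(s,t)$ to the fibre over $\rho(s,t)$. It does so by an automorphism $\varphi_v(s,t)$ of $\F$, which is the identity when $t_p=0$. By \eqref{related},
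\[
\varphi_{e^+}\circ G_e=(\rho^*G)_e\circ\varphi_{e^-}.
\]
Thus $G$ is cohomologous to a pull-back of $G|_{t_p=0}$. After $p$ such steps, $G$ is cohomologous to $\Lambda^*h$ for some $\Lambda:R\to Q$. Setting $s=0$, we find that $g$ is cohomologous to $\lambda^*h$, with $\lambda(t)=\Lambda(0,t)$. By Lemma \ref{conj}, $\eta$ is versal.

Next, let $[Z^1],\dots,[Z^r]$ be any classes in $H^1(\U;\B)$. By Theorem \ref{real}, the cocycle $g_e=\exp(\sum t_jZ^j_e)$ comes from an equisingular deformation $\eta'$, and $\kappa_{\eta'}(\partial/\partial t_j)=[Z^j]$. If $\eta$ is versal, then $\eta'$ is conjugate to some $\lambda^*\eta$, so $\kappa_{\eta'}=\kappa_\eta\circ d_0\lambda$. As the classes were arbitrary, $\kappa_\eta$ is onto and $\w$ is f.f.t. Conversely, if $\w$ is f.f.t., take the classes to be a basis. Then $\eta'$ is versal by the first part of the proof.
\end{proof}

\section{Singularities of finite formal type}\label{ch3}

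In this chapter $\w$ is good, and the root $o$ is chosen to be red.

\subsection{Tangent fields, transverse fields}
By (F2), the sheaves $\X$ and $\X_P$ are invertible, generated by the field dual to a local equation of $\F$. The lift of a vector field of multiplicity $\nu$ by a non-dicritical blow-up vanishes to order $\nu-1$ along the new curve. The field dual to $\w$ therefore gives
\begin{equation}\label{tangent}
\X\simeq\hO(N),\qquad N=\sum(\nu_k-1)Y_k .
\end{equation}
By Lemma \ref{approx}, $\U$ is a Leray covering for $\X$. Proposition \ref{coh}(c), with $P$ a point, yields
\begin{equation}\label{delta}
\delta=\sum(\nu_k-1)(\nu_k-2)/2<\infty .
\end{equation}
The same lemma shows that each map $\B(U_*)\to T_*$ is onto, whence an exact sequence
\begin{equation}\label{les}
H^0(\U;\T)\to H^1(\U;\X)\to H^1(\U;\B)\to H^1(\U;\T)\to0 .
\end{equation}

The map $X\mapsto\Omega(X)$ embeds $\T$ in $\hO$. By the identity principle the restrictions $T_v\to T_e$ are injective, and we treat them as inclusions. If $X$ is basic and not tangent, Cartan's formula shows that $\Omega/\Omega(X)$ is closed: $\Omega(X)$ is an \emph{integrating factor}.

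At a regular point of $\F$ there are t.f.\ coordinates in which $D=\{z=0\}$ and $\F$ is given by $dz$. The basic fields are then
\begin{equation}\label{box}
a(w,z)\,\partial_w+b(z)\,\partial_z,\qquad b\in z\C[[z]],
\end{equation}
and their class in $\T$ is $b(z)\partial_z$. So $\T$ is locally constant on the regular part of $D$. Its sections over a connected open subset of that part are the fields $b(z)\partial_z$ invariant under the holonomy of the subset.

\begin{lemm}\label{red}
If a vertex or an edge $*$ is red, then $\dim T_*\le1$.
\end{lemm}

\begin{proof}
Two independent sections give two integrating factors, whose quotient $f$ is a non-constant meromorphic first integral. If $U_*$ contains no singular point, $f$ is a Laurent series in $z$ invariant under the holonomy. In a suitable coordinate $1/f$ or $f-f(0)$ is a positive power of $z$, so the holonomy group is finite. At a singular point, write $f=a/b$ with $a,b$ coprime formal series. If neither were a unit, the curves $a=cb$, $c\in\C$, would give infinitely many formal separatrices, whereas a reduced singularity has two. So $f$ or $1/f$ is a formal series, and it is t.f.\ by (F2). In both cases $*$ is green.
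\end{proof}

\subsection{The finiteness criterion}
Let $\gamma_e\in\mathbb N\cup\{\infty\}$ be the codimension of $T_{e^+}$ in $T_e$.

\begin{prop}\label{triang}
We have
\begin{equation}\label{index}
\tau=\dim H^0(\U;\T)-\dim T_o+\sum_e\gamma_e .
\end{equation}
Consequently $\w$ is f.f.t.\ if and only if every $\gamma_e$ is finite.
\end{prop}

\begin{proof}
The map $e\mapsto e^+$ is a bijection from the edges onto the vertices other than $o$. Order both sets by distance from the root. The coboundary $X\mapsto(X_{e^+}-X_{e^-})$, restricted to the cochains with $X_o=0$, is then triangular, and its diagonal entries are the inclusions $T_{e^+}\subset T_e$. So it is injective, and its cokernel $W$ has dimension $\sum\gamma_e$. Restoring the root gives an exact sequence
\[
0\to H^0(\U;\T)\to T_o\to W\to H^1(\U;\T)\to0 ,
\]
in which $\dim T_o\le 1$ by Lemma \ref{red}. This proves \eqref{index}. By \eqref{delta} and \eqref{les}, $\beta$ is finite if and only if $\tau$ is.
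\end{proof}

\subsection{Proof of the preparation theorem}
Suppose that $\w$ is f.f.t. By Proposition \ref{triang} we can choose, for each edge, a finite-dimensional subspace $S_e\subset\B(U_e)$ such that the natural map
\[
\pi:\B(U_{e^+})\oplus S_e\longrightarrow T_e
\]
is onto.

\begin{lemm}\label{param}
$\B_P(U_e)=\B_P(U_{e^+})+\OO_P\,S_e+\X_P(U_e)$.
\end{lemm}

\begin{proof}
Give $\B(U_{e^+})$ the topology of locally uniform convergence of each coefficient along each branch. It is a Fr\'echet space, because being basic is a closed condition. Fix coordinates \eqref{box} at a point $m\in U_e$. They identify $T_e$ with the space of series fixed by the holonomy. This is a closed subspace of $\C[[z]]$ for the product topology, hence also a Fr\'echet space. The map $\pi$ is continuous, since each coefficient of $b$ depends only on a finite jet at $m$. By the open mapping theorem $\pi$ is open. Therefore every sequence tending to $0$ in $T_e$ is the image of a sequence tending to $0$.

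Let $Z\in\B_P(U_e)$, and let $b(z,t)=\sum_\alpha b_\alpha(z)t^\alpha$ be its $\partial_z$-component at $m$. For $t$ in a small polydisc $K$, the field $Z(t)$ is defined and basic on a fixed annulus of $U_e$ which passes through $m$ and surrounds the puncture. Hence $b(\cdot,t)\in T_e$, and so all the $b_\alpha$ lie in $T_e$. Fix $\varepsilon>0$ smaller than the radii of $K$. By Cauchy's inequalities, $\varepsilon^{|\alpha|}b_\alpha\to0$ in $T_e$ as $|\alpha|\to\infty$. We may thus write $\varepsilon^{|\alpha|}b_\alpha=\pi(X_\alpha,\sigma_\alpha)$ with $(X_\alpha,\sigma_\alpha)\to0$. The series
\[
X=\sum_\alpha(t/\varepsilon)^\alpha X_\alpha,\qquad\sigma=\sum_\alpha(t/\varepsilon)^\alpha\sigma_\alpha
\]
converge on the polydisc of radius $\varepsilon$, and define elements of $\B_P(U_{e^+})$ and of $\OO_PS_e$. The field $Z-X-\sigma$ is tangent near $m$, hence along all of $U_e$ by the identity principle.
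\end{proof}

Now let $g$ be any cocycle over $P$, and let $(Z_e)\in\prod_e\B_P(U_e)$. Put $X_o=0$ and move away from the root. Once $X_{e^-}$ is known, apply the lemma to $Z_e+(g_e)_*X_{e^-}$. It gives $X_{e^+}\in\B_P(U_{e^+})$ such that
\[
Z_e-(\partial_gX)_e\ \in\ \OO_PS_e+\X_P(U_e).
\]
Hence $H(g)$ is generated by the finite-dimensional spaces $S_e$ and by the image of $H^1(\U;\X_g)$, where $\X_g$ is the sheaf of vertical tangent fields on $\M_g$. This invertible sheaf has the same degrees on the $D_i$ as $\X$. By \eqref{tangent} and Proposition \ref{coh}(c), $H^1(D;\X_g)$ is finitely generated over $\OO_P$. So is its submodule $H^1(\U;\X_g)$, since $\OO_P$ is Noetherian. This proves the preparation theorem and completes the proof of Main theorem \ref{main1}.\qed

\subsection{The coloured nerve}

\begin{lemm}\label{green}
An edge adjacent to a green vertex is green. If $e$ is green, then $\gamma_e$ is $0$ or $\infty$. If $e$ is red, then $\dim T_e=1$.
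\end{lemm}

\begin{proof}
The first assertion holds because a non-constant first integral forces the holonomy to be finite, and subgroups of finite groups are finite.

Let $e$ be green, with holonomy of order $q$, and let $v=e^+$. In a linearizing coordinate, $T_e=\C[[z^q]]\,z\partial_z$. If $v$ is red, then $\gamma_e=\infty$ by Lemma \ref{red}. If $v$ is green and $U_v$ contains no singular point, linearize the whole holonomy group of $U_v$, of order $q'$. Then $T_v=\C[[z^{q'}]]\,z\partial_z$ has codimension $0$ or $\infty$ in $T_e$. Finally let $v$ be a green singular point. A first integral vanishing there is $w^az^b$ in suitable formal coordinates, where $a,b>0$ and $z$ is a holomorphic equation of the branch containing $U_e$. By (F2), $w$ is t.f. In lowest terms $a/b=r/q$, and the basic fields $\ell(w^rz^q)\,z\partial_z$, with $\ell$ any formal series, induce all of $T_e$. Their classes extend to $U_v$ by local constancy, so $\gamma_e=0$.

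Let $e$ be red, with holonomy $h$. If $h'(0)$ is not a root of unity, $h$ is formally linearizable and preserves $z\partial_z$. Otherwise some power of $h$ is tangent to, and different from, the identity, and $h$ preserves its formal logarithm. So $T_e\ne0$, and Lemma \ref{red} applies.
\end{proof}

\begin{proof}[Proof of Main theorem \ref{main2}]
(1) By Proposition \ref{triang} and Lemma \ref{green}, $\w$ is f.f.t.\ if and only if $T_{e^+}=T_e$ for every green edge $e$. Suppose this holds. If $e$ is green, then $T_{e^+}$ has infinite dimension, so $e^+$ is green, and by induction so is everything beyond it. The red part is thus a subtree containing $o$, and it is repulsive. Conversely, suppose that the red part is connected and repulsive. Since it contains $o$, the farther endpoint of a green edge $e$ is $e^+$, and $T_{e^+}=T_e$.

(2) This follows from \eqref{les}, since a non-zero global section of $\T$ gives an integrating factor in $H^0(D;\hO)=\C[[x,y]]$.

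(3) This is \eqref{delta}; the reduced points have $\nu_c=1$ and contribute nothing.

(4) Let $n_0$ be the number of vertices of weight $0$. Green edges have $\gamma_e=0$, and red edges have $\gamma_e=1-\dim T_{e^+}$. So \eqref{index} becomes $\tau=\dim H^0(\U;\T)+n_0-1$. If $n_0>0$, then $H^0(\U;\T)=0$ and $\tau=n_0-1$. If $n_0=0$, then $\dim H^0(\U;\T)\le1$ forces $\tau=0$. In both cases $\tau$ is the first Betti number of a tree in which $n_0$ vertices have been identified.
\end{proof}

\end{document}
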